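\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newenvironment{proclaim}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}\newcommand{\ft}{\mathfrak t}\newcommand{\fs}{\mathfrak s}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}\newcommand{\cB}{\mathcal B}
\newcommand{\la}{\lambda}\newcommand{\al}{\alpha}\newcommand{\p}{\partial}
\DeclareMathOperator{\Harm}{Harm}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Cox}{Cox}

\begin{document}
\title{Harmonic functions on reductive groups and symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Separation of variables, Cayley mapping, symmetric variety, Coxeter element}

\begin{abstract}
Kostant and Michor pulled the harmonic polynomials of a reductive Lie algebra back to the group
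$G$ by a generalized Cayley map. This gives a separation of variables
$A(G)=A(G)^G\otimes\Harm(G)$ for $SL_n$, and in general only after a localization. We remove the
localization by enlarging the target of the map. The resulting space $\Harm(G)$ comes from an
explicit system of constant coefficient differential equations of orders one and two, and it
separates the variables for every complex connected reductive group for which any subspace does.
The same construction works for every symmetric variety of a semisimple group which admits a
separation of variables. For simply connected $G$ the harmonic functions are spanned by the
conjugates of the generalized minors attached to Coxeter elements. Finally we determine, for
semisimple $G$, all equivariant morphisms $G\to\g$ which separate the variables. They exist only
for products of special linear groups.
\end{abstract}
\maketitle

\section*{Table of contents}
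\noindent
1. Introduction\\
2. The harmonic functions and their basic properties\\
3. A separation of variables theorem for excellent pairs\\
4. Symmetric varieties and reductive algebraic groups\\
5. Harmonic functions and Coxeter elements\\
6. The Cayley mappings which separate the variables\\
7. Examples\\
References

\section*{1. Introduction}

Let $G$ be a connected reductive group over $\C$, acting by conjugation on itself and on its Lie
algebra $\g$. Write $A(X)$ for the coordinate ring of an affine variety $X$. By a theorem of
Kostant \cite{12}, multiplication gives
\[ A(\g)=A(\g)^G\otimes\Harm(\g). \tag{1}\]
The space $\Harm(\g)$ has two descriptions. It is the space of polynomial solutions of a system
of differential equations with constant coefficients, and it is the span of the powers of the
nilpotent linear forms. For simply connected semisimple $G$, Richardson \cite{20} proved that
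\[ A(G)=A(G)^G\otimes H \tag{2}\]
for some $G$-stable subspace $H$. His proof rests on the Quillen--Suslin theorem, and he asked for
an explicit $H$ in the manner of (1).

Kostant and Michor \cite{13} attach to a locally faithful representation $\pi$ the generalized
Cayley map $\Phi_\pi:G\to\g$, which projects $\pi(g)$ orthogonally onto $\pi'(\g)$ for the trace
form. They put $\Harm_\pi(G)=\Phi_\pi^*\Harm(\g)$. Their Theorem 3.2 states that
\[ A(G)_\Psi=A(G)^G_\Psi\otimes\Harm_\pi(G), \tag{3}\]
where $\Psi$ is the Jacobian of $\Phi_\pi$. It also states that the localization can be omitted
exactly when $\Phi_\pi$ preserves regularity, as happens for the standard representation of
$SL_n$. In this paper we obtain a decomposition without localization whenever there is one, and we
recover both descriptions of the harmonic space.

Call $G$ \emph{admissible} if its derived group $G'$ is a direct product of simply connected simple
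groups and of groups $SO_{2n+1}$. The dominant weights of $G'$ then form a free monoid. Choose
irreducible representations $\pi_i:G\to GL(V_i)$, $1\le i\le\ell$, whose highest weights
$\varpi_i$ restrict to the basis of this monoid. If $G$ is semisimple there is no choice to make.
In place of $\Phi_\pi$ we use
\[ \Theta:G\to\fs=\bigoplus_i\mathfrak{sl}(V_i),\qquad
\Theta(g)=\Bigl(\pi_i(g)-\frac{\tr\pi_i(g)}{\dim V_i}\,1_{V_i}\Bigr)_{i}. \tag{4}\]
Let $Y_k,Y^k$ be bases of $\operatorname{Lie}G'$ which are dual for the Killing form, and let
$(\ ,\ )$ be the induced product of weights of $G'$. Let $\p_x$ denote differentiation in the
direction $x$. A polynomial $p$ on $E=\bigoplus_i\End(V_i)$ is called \emph{harmonic} if
\[ \p_{1_{V_i}}p=0,\qquad
\sum_k\bigl(\p_{Y_kx}\p_{Y^ky}+\p_{xY_k}\p_{yY^k}\bigr)p=2(\varpi_i,\varpi_j)\,\p_x\p_yp \tag{5}\]
for all $i,j$ and all $x\in\End(V_i)$, $y\in\End(V_j)$. By the first equation $p$ is determined by
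its restriction to $\fs$. Let $\Harm(G)$ be the space of the functions $p\circ\Theta$ with $p$
harmonic.

\begin{proclaim}{Theorem 4.4}
For every admissible $G$,
\[ A(G)=A(G)^G\otimes\Harm(G). \tag{6}\]
If $G$ is not admissible, no subspace $H$ satisfies \textup{(2)}.
\end{proclaim}

The second sentence follows from a known smoothness criterion \cite{20,23}; it shows that (6) has
the largest possible scope. The counterpart of the powers of nilpotent linear forms is as follows.
Let $\Delta_i$ be the matrix coefficient of $\pi_i$ at the highest weight.

\begin{proclaim}{Theorem 5.3}
If $G'$ is simply connected, then $\Harm(G)$ is spanned by the functions
\[ g\mapsto\prod_{i=1}^\ell\Delta_i(x^{-1}gx\,\dot c)^{m_i},\qquad x\in G,\quad m\in\N^\ell, \tag{7}\]
where $\dot c$ represents a product of all simple reflections, each taken once, in any order.
\end{proclaim}

\subsection*{Examples}
\begin{itemize}
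\item[(a)] $\Harm(SL_2)$ is spanned by the conjugates of the $g_{12}^m$. It is the space of
\cite{13}; see 7.1.
\item[(b)] $\Harm(SL_3)$ is spanned by the conjugates of the $g_{12}^m\,(g^{-1})_{13}^n$ and the
$g_{13}^m\,(g^{-1})_{23}^n$. It differs from the space of \cite{13}; see 7.2.
\end{itemize}

A group is a particular symmetric variety, and (6) is a case of a more general result. Let $L$ be
simply connected and semisimple, and let $K$ be a closed subgroup whose identity component is the
fixed group of an involution of $L$. Richardson \cite{21} proved, again without a construction,
that $A(L/K)$ is free over $A(L/K)^K$ when the latter is a polynomial ring.

\begin{proclaim}{Theorem 4.2}
Whenever $A(L/K)$ is a free $A(L/K)^K$-module, the differential equations of 2.2 define a
$K$-stable space $\Harm(L/K)$, and
\[ A(L/K)=A(L/K)^K\otimes\Harm(L/K). \tag{8}\]
\end{proclaim}

We prove (8) in 3.4 for a class of spherical pairs which includes some non-symmetric ones.

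The passage from $\g$ to a larger target in (4) cannot be avoided.

\begin{proclaim}{Theorem 6.3}
Let $G$ be semisimple and let $\Phi:G\to\g$ be any equivariant morphism. Then
$A(G)=A(G)^G\otimes\Phi^*\Harm(\g)$ if and only if $G$ is a product of groups $SL_n$ and, on each
factor, $\Phi$ is a nonzero multiple of the traceless part of $g$ or of $g^{-1}$.
\end{proclaim}

Much has been done on (2) by other methods. Joseph and Letzter \cite{11} proved the quantum
analogue by passing to the graded ring of the Peter--Weyl filtration. There a harmonic space is a
graded complement to an ideal; see also Caldero \cite{5}. For simply connected $G$, Baumann
\cite{3} gave a constructive proof of Richardson's theorem from Lusztig's canonical bases. Xiao
and Zhu \cite{24} obtained bases of the modules of covariants from suitable bases of the
representations. So free bases can already be constructed in that case, and the reduction to the
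graded ring in 3.4 is the method of these authors. What Theorems 4.4 and 5.3 add is a
distinguished space, independent of any choice of bases, with both equations and generators.

Agricola and Goodman \cite{1} sought a constructive form of Richardson's theorem on symmetric
varieties. They obtained a harmonic decomposition for $SL_2$, and remarked that their proof does
not seem to extend to other groups or symmetric spaces. An extension to symmetric pairs is also
anticipated in \cite{24}. To our knowledge Theorem 4.2 is the first construction valid for all of
them. One limitation should be stated. Our equations, like those defining $\Harm_\pi(G)$, live on
a vector space into which $G$ is mapped, whereas the operator of \cite{1} acts on $SL_2$ itself. We
give an intrinsic description of $\Harm(G)$ by orthogonality in 2.5, but we do not claim that it is
the kernel of differential operators on $G$.

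\section*{2. The harmonic functions and their basic properties}

\subsection*{2.1. The setting}
In sections 2 and 3, $L$ is a simply connected semisimple complex group with a fixed Borel
subgroup $B_L$ and maximal torus. We write $U_\la$ for the irreducible $L$-module of highest weight
$\la$, and $\nu<\la$ if $\la-\nu$ is a nonempty sum of positive roots. The \emph{support} of a
dominant weight is the set of simple roots not orthogonal to it.

Let $K\subset L$ be a reductive subgroup, possibly disconnected, and let $X=L/K$. Then $X$ is an
irreducible affine variety and $A(X)=\bigoplus_\la U_\la^*\otimes U_\la^K$. Following \cite{2}
(see also \cite{18}), we call $(L,K)$ \emph{excellent} if $\dim U_\la^K\le1$ for all $\la$ and
\[ \Lambda:=\{\la:U_\la^K\neq0\}=\N\mu_1+\dots+\N\mu_r \tag{1}\]
for nonzero dominant weights $\mu_i$ with pairwise disjoint supports. We assume this until the end
of section 3. Thus $A(X)=\bigoplus_{\la\in\Lambda}A_\la$ with $A_\la\cong U_\la^*$. For
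$\la\in\Lambda$ we always write $\la=\sum m_i\mu_i$, and we put $J(\la)=\{i:m_i>0\}$.

Let $E_i=U_{\mu_i}$ and $E=\bigoplus_iE_i$. Choose $K$-fixed vectors $z_i\in E_i$ and
$\zeta_i\in E_i^*$ with $\zeta_i(z_i)=1$. Define
\[ \iota:X\to E,\quad \iota(gK)=(gz_1,\dots,gz_r),\qquad \phi_i=\iota^*\zeta_i\in A(X)^K. \tag{2}\]
Let $e_i\in E_i$ be a highest weight vector, and let $\eta_i\in E_i^*$ be the lowest weight vector
with $\eta_i(e_i)=1$.

The ring $A(E)$ is the direct sum of the spaces $S_\la=\bigotimes_iS^{m_i}(E_i^*)$,
$\la\in\Lambda$. We put $S_\la=0$ for $\la\notin\Lambda$, and treat the other graded objects below
in the same way. There is a decomposition
\[ S_\la=C_\la\oplus I_\la, \tag{3}\]
where $C_\la\cong U_\la^*$ is the $L$-module generated by $\eta^m=\prod\eta_i^{m_i}$, and $I_\la$
is a sum of modules $U_\nu^*$ with $\nu<\la$. Comparing highest weights shows that
$I=\bigoplus I_\la$ is an ideal.

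\subsection*{2.2. The differential equations}
Let $Y_k,Y^k$ be bases of $\operatorname{Lie}L$ which are dual for the Killing form. Let
$\cH\subset A(E)$ be the space of solutions of
\begin{align*}
\p_{z_i}p&=0 &&(1\le i\le r), \tag{1}\\
\sum_k\p_{Y_kx}\p_{Y^ky}\,p&=(\mu_i,\mu_j)\,\p_x\p_y\,p &&(1\le i,j\le r,\ x\in E_i,\ y\in E_j). \tag{2}
\end{align*}
Each equation is multihomogeneous, so $\cH=\bigoplus\cH_\la$ with $\cH_\la=\cH\cap S_\la$. The
\emph{harmonic functions} on $X$ are the elements of
\[ \Harm(X)=\iota^*\cH. \]
This space is $K$-stable. Since $\cH$ is graded, it does not depend on the scaling of the $z_i$.

Let $\fs=\bigoplus_i\ker(\zeta_i|E_i)$, and let $\Theta:X\to\fs$ be $\iota$ followed by the
projection along the $z_i$. By (1) we have $p\circ\iota=p\circ\Theta$ for $p\in\cH$.

The next lemma is Kostant's Casimir argument for the quadratic equations of a highest weight orbit
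(see \cite{15}), written for the dual system.

\begin{proclaim}{2.3. Lemma}
The solutions of 2.2.2 in $S_\la$ are the elements of $C_\la$.
\end{proclaim}

\begin{proof}
Let $\nu_1,\dots,\nu_d$ be a list in which $\mu_i$ occurs $m_i$ times. For $p\in S_\la$ define a
linear form $\tilde p$ on $U_{\nu_1}\otimes\dots\otimes U_{\nu_d}$ by
$\tilde p(x_1\otimes\dots\otimes x_d)=\p_{x_1}\cdots\p_{x_d}p$. The map $p\mapsto\tilde p$ is
injective and equivariant. Let $\Omega_{ab}$ be $\sum_kY_k\otimes Y^k$ acting on the factors $a$
and $b$. Then 2.2.2 is equivalent to
\[ \tilde p\circ\Omega_{ab}=(\nu_a,\nu_b)\,\tilde p\qquad\text{for all }a<b. \tag{1}\]
The $\Omega_{ab}$ commute with $L$, and (1) holds for $p=\eta^m$. Hence it holds on $C_\la$.

Conversely, let $\rho$ be half the sum of the positive roots. The Casimir element acts on the
tensor product as $\sum_a(\nu_a,\nu_a+2\rho)+2\sum_{a<b}\Omega_{ab}$. So (1) implies that $p$ has
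Casimir eigenvalue $(\la,\la+2\rho)$. On $U_\nu^*$ with $\nu<\la$ the eigenvalue is strictly
smaller. Hence $p\in C_\la$.
\end{proof}

\begin{proclaim}{2.4. Lemma}
The map $\iota^*$ sends $C_\la$ isomorphically onto $A_\la$, and it sends $I_\la$ into
$\bigoplus_{\nu<\la}A_\nu$. In particular $\Harm(X)=\bigoplus_\la\Harm(X)_\la$, where
$\Harm(X)_\la=\iota^*\cH_\la\subset A_\la$ is isomorphic to $\cH_\la$.
\end{proclaim}

\begin{proof}
The orbit of $z_i$ spans $E_i$, so $\iota^*\eta_i\ne0$. As $A(X)$ is a domain,
$\iota^*\eta^m\neq0$. Now apply Schur's lemma and 2.3.
\end{proof}

\subsection*{2.5. Orthogonality}
Choose maximal compact subgroups $K_u\subset L_u$ of $K$ and $L$.

\begin{proclaim}{Proposition}
For $\la\in\Lambda$ we have
\[ S_\la=\cH_\la\oplus\Bigl(I_\la+\sum_i\zeta_iS_{\la-\mu_i}\Bigr). \tag{1}\]
A function $f\in A_\la$ is harmonic if and only if it is orthogonal in $L^2(L_u)$ to
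$\phi_iA_{\la-\mu_i}$ for all $i\in J(\la)$.
\end{proclaim}

\begin{proof}
Give $E$ an $L_u$-invariant Hermitian product for which the $E_i$ are mutually orthogonal and the
$z_i$ have length one. The linear form $(\,\cdot\,|z_i)$ is fixed by $K_u$, hence by $K$, so it
equals $\zeta_i$. Give $A(E)$ the Fischer product: the monomials $x^a$ in orthonormal coordinates
are orthogonal, with $\|x^a\|^2=a!$. This product is $L_u$-invariant, so $C_\la$ is the orthogonal
complement of $I_\la$ in $S_\la$. Multiplication by $\zeta_i$ is adjoint to $\p_{z_i}$. By 2.3,
$\cH_\la$ is therefore the orthogonal complement of the bracket in (1).

Since $I$ is an ideal, $p\in C_\la$ is harmonic if and only if it is orthogonal to all
$\zeta_iC_{\la-\mu_i}$. Consider on $C_\la\times S_\la$ the Fischer product and the pullback of the
$L^2$ product. Both are $L_u$-invariant, vanish on $C_\la\times I_\la$, and are positive definite
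on $C_\la$. So they are proportional, and 2.4 gives the second assertion.
\end{proof}

\section*{3. A separation of variables theorem for excellent pairs}

\subsection*{3.1. Passage to the flag variety}
Let $\cB=L/B_L$. Let $\cL_\la$ be the line bundle on $\cB$ whose sections are the functions $F$ on
$L$ with $F(gb)=\la(b)F(g)$ for $b\in B_L$. By the Borel--Weil--Bott theorem, for dominant $\la$
we have $H^0(\cB,\cL_\la)\cong U_\la^*$ and $H^q(\cB,\cL_\la)=0$ for $q>0$. For $\la\in\Lambda$
put $R_\la=H^0(\cB,\cL_\la)$. The formula
\[ \bar p(g)=p(ge_1,\dots,ge_r) \tag{1}\]
defines an equivariant ring homomorphism $A(E)\to\bigoplus R_\la$. It maps $S_\la$ to $R_\la$, and
it is nonzero on $\eta^m$. Hence it identifies $S_\la/I_\la$ with $R_\la$.

Put $\sigma_i=\bar\zeta_i$, a nonzero section of $\cL_{\mu_i}$. For $J\subset\{1,\dots,r\}$ let
$Z_J\subset\cB$ be the closed subscheme defined by $\sigma_i=0$, $i\in J$. By 2.5.1,
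\[ R_\la=\bar\cH_\la\oplus\sum_{i\in J(\la)}\sigma_iR_{\la-\mu_i},\qquad \bar\cH_\la\cong\cH_\la. \tag{2}\]

The disjointness of the supports is used in the following lemma. For highest weight sections it
is close to Panyushev's equidimensionality theorem for excellent varieties \cite{18}. The proof
uses the familiar device of enlarging a subvariety along minimal parabolic subgroups.

\begin{proclaim}{3.2. Lemma}
Every irreducible component of $Z_J$ has codimension $|J|$ in $\cB$.
\end{proclaim}

\begin{proof}
For a simple root $\al$ let $q_\al:\cB\to L/P_\al$ be the $\mathbb P^1$-bundle given by the minimal
parabolic subgroup $P_\al$. If $Z\subset\cB$ is closed and irreducible, so is $q_\al^{-1}q_\al(Z)$.
This set either equals $Z$ or has dimension $\dim Z+1$. If it equals $Z$ for every $\al$, then
$Z=\cB$, because the $P_\al$ generate $L$.

Let $Z$ be a component of $Z_J$, of codimension $k$. By the above there are simple roots
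$\beta_1,\dots,\beta_k$ and a chain
\[ Z=Z^0\subset Z^1\subset\dots\subset Z^k=\cB,\qquad Z^j=q_{\beta_j}^{-1}q_{\beta_j}(Z^{j-1}). \]
If $\beta$ is outside the support of $\mu_i$, then $P_\beta$ stabilizes the line $\C e_i$. In that
case the zero set of $\sigma_i$ is a union of fibres of $q_\beta$. For $i\in J$ the section
$\sigma_i$ vanishes on $Z^0$ but not on $Z^k$. So some $\beta_j$ lies in the support of $\mu_i$.
The supports are disjoint, whence $k\ge|J|$. The opposite inequality is Krull's theorem.
\end{proof}

\begin{proclaim}{3.3. Proposition}
Let $\la\in\Lambda$ and $J=J(\la)$, and write $\mu_P=\sum_{i\in P}\mu_i$ for $P\subset J$. The
Koszul complex of the $\sigma_i$, $i\in J$,
\[ 0\to R_{\la-\mu_J}\to\dots\to\bigoplus_{i\in J}R_{\la-\mu_i}\to R_\la\to H^0(Z_J,\cL_\la)\to0, \tag{1}\]
is exact. Consequently $\cH_\la\cong H^0(Z_J,\cL_\la)$, and as a virtual $K$-module
\[ \Harm(X)_\la=\sum_{P\subset J}(-1)^{|P|}\,U^*_{\la-\mu_P}. \tag{2}\]
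\end{proclaim}

\begin{proof}
The variety $\cB$ is smooth. So by 3.2 the $\sigma_i$, $i\in J$, form a regular sequence at each
point of $Z_J$. At any other point one of them is invertible. Hence the Koszul complex of sheaves,
with terms $\bigoplus_{|P|=k}\cL_{\la-\mu_P}$, resolves $\cL_\la|Z_J$. Because $P\subset J(\la)$,
each $\la-\mu_P$ is dominant, so these terms have no higher cohomology. Break the resolution into
short exact sequences, starting from the left. By induction none of the kernels has higher
cohomology. Taking global sections therefore preserves exactness, which is (1).

The maps in (1) commute with $K$, since $K$ fixes the $\sigma_i$. The remaining assertions follow
from 3.1.2 and 2.4.
\end{proof}

\begin{proclaim}{3.4. Theorem}
Let $(L,K)$ be excellent and $X=L/K$. Then $A(X)^K$ is the polynomial ring in
$\phi_1,\dots,\phi_r$, and multiplication is an isomorphism of $K$-modules
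\[ A(X)^K\otimes\Harm(X)\to A(X). \]
\end{proclaim}

\begin{proof}
For $\la=\sum m_i\mu_i$ define a subspace of $\C[t_1,\dots,t_r]\otimes\cH$ by
\[ M_\la=\bigoplus_{0\le n\le m}t^n\otimes\cH_{\la-\sum n_i\mu_i}. \]
The whole tensor product is the direct sum of the $M_\la$. We claim that
\[ M_\la\to R_\la,\qquad t^n\otimes p\mapsto\sigma^n\bar p, \tag{1}\]
is bijective. It is surjective by 3.1.2 and induction on $\sum m_i$. By 3.3.2,
\[ \sum_\la\dim\cH_\la\;t^m=\prod_i(1-t_i)\sum_\la\dim R_\la\;t^m. \]
Dividing by the product gives $\dim M_\la=\dim R_\la$, and the claim follows.

Now consider
\[ \C[t]\otimes\cH\to A(X),\qquad t^n\otimes p\mapsto\phi^n\,\iota^*p=\iota^*(\zeta^np). \tag{2}\]
By 2.4 it maps $M_\la$ into $A_\la\oplus\bigoplus_{\nu<\la}A_\nu$. Its component $M_\la\to A_\la$
is the map (1) followed by the isomorphisms $R_\la\cong S_\la/I_\la\cong A_\la$. Thus (2) is block
triangular with invertible diagonal blocks. Only finitely many dominant weights lie below a given
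one, so (2) is bijective.

In particular $\phi^m$ is a $K$-invariant function with nonzero component in $A_\la$ and with all
other components lower. Since $\dim A_\la^K=1$, the $\phi^m$ form a basis of $A(X)^K$. Hence (2)
is the multiplication map of the theorem.
\end{proof}

\section*{4. Symmetric varieties and reductive algebraic groups}

\subsection*{4.1. The weights of a symmetric variety}
Let $\theta$ be an involution of the simply connected semisimple group $L$. Its fixed group $K_0$
is connected and reductive. Take a $\theta$-stable Cartan subalgebra $\ft^\theta\oplus\mathfrak a$
whose $(-1)$-eigenspace $\mathfrak a$ has maximal dimension $r$, and take compatible positive
systems of roots and of restricted roots. Each simple root then restricts on $\mathfrak a$ either
to $0$ or to one of the simple restricted roots $\beta_1,\dots,\beta_r$.

The Cartan--Helgason theorem \cite[Ch.~V, Theorem 4.1]{10} says that $\dim U_\la^{K_0}\le1$, and
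that the weights for which equality holds are the linear forms $\la$ with
\[ \la|\ft^\theta=0,\qquad (\la,\beta)/(\beta,\beta)\in\N\quad\text{for all positive restricted roots }\beta. \]
The last condition means that $\la/2$ is dominant and integral for the reduced root system formed
by the restricted roots whose double is not a restricted root. So these weights form a free
monoid, with a basis $\mu_1,\dots,\mu_r$ satisfying $(\mu_i,\beta_j)=0$ for $i\ne j$. For a simple
root $\al$ we have $(\mu_i,\al)=(\mu_i,\al|\mathfrak a)$. Hence the support of $\mu_i$ consists of
the simple roots restricting to $\beta_i$. These sets are disjoint, so $(L,K_0)$ is excellent.

\begin{proclaim}{4.2. Theorem}
Let $K\subset L$ be a closed subgroup with identity component $K_0$, and let $X=L/K$. The following
are equivalent:
\begin{itemize}
\item[(1)] $A(X)$ is a free $A(X)^K$-module;
\item[(2)] the ring $A(X)^K$ is regular;
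\item[(3)] the pair $(L,K)$ is excellent.
\end{itemize}
They hold for $K=K_0$. Whenever they hold, $A(X)=A(X)^K\otimes\Harm(X)$.
\end{proclaim}

\begin{proof}
By 3.4, condition (3) implies the last assertion and hence (1). If (1) holds, the regular ring
$A(X)$ is faithfully flat over $A(X)^K$. Regularity descends under such extensions
\cite[Theorem 23.7]{17}, which gives (2).

Assume (2), and let $z_i,\zeta_i,\phi_i$ belong to the pair $(L,K_0)$. The group $K$ acts on the
line $\C z_i$ by a character $\epsilon_i$ of finite order $k_i$. Viewing $\phi_i$ as a function on
$L$, we have
\[ \phi_i(kgk')=\epsilon_i(k)\epsilon_i(k')\phi_i(g)\qquad(k,k'\in K). \]
The nonzero element $\iota^*\eta^m$ of $A_\la$ transforms under right translation by
$\epsilon^m=\prod\epsilon_i^{m_i}$. So $K$ acts on the line $U_\la^{K_0}$ by $\epsilon^m$. Put
$\Gamma=\{m\in\N^r:\epsilon^m=1\}$. Then $U_\la^K\ne0$ exactly for $m\in\Gamma$. Moreover, by 3.4
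for $K_0$, the ring $A(X)^K$ has the basis $\phi^m$, $m\in\Gamma$.

This ring has dimension $r$. Let $\mathfrak n$ be the maximal ideal spanned by the nonconstant
monomials. The indecomposable elements of $\Gamma$ give a basis of $\mathfrak n/\mathfrak n^2$, so
by (2) there are exactly $r$ of them. The exponents of $\phi_1^{k_1},\dots,\phi_r^{k_r}$ are
indecomposable, so they generate $\Gamma$. Thus the monoid 2.1.1 of $(L,K)$ is generated by the
$k_i\mu_i$, and these have disjoint supports.
\end{proof}

\subsection*{4.3. The group as a symmetric variety}
Let $G=\tilde G/F$ be semisimple, with $\tilde G$ simply connected. Put
\[ L=\tilde G\times\tilde G,\qquad K=\{(a,b):ab^{-1}\in F\}. \]
Then $L/K=G$, with $L$ acting by $g\mapsto agb^{-1}$ and $K$ acting by conjugation. Take
$B_L=B\times B^-$ for opposite Borel subgroups $B,B^-$ of $\tilde G$. The irreducible $L$-modules
with a nonzero $K$-fixed vector are the $\End(V)$ with $V$ an irreducible $G$-module.

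For a simply connected simple factor, the dominant weights are generated by the fundamental
weights $\omega_i$. For $SO_{2n+1}$ they are generated by $\omega_1,\dots,\omega_{n-1},2\omega_n$.
So $(L,K)$ is excellent if $G$ is admissible. In the notation of the introduction,
\[ \mu_i=(\varpi_i,-\varpi_i),\qquad E_i=\End(V_i),\qquad z_i=1_{V_i},\qquad
\zeta_i=\frac{\tr}{\dim V_i},\qquad \iota(g)=(\pi_i(g))_i. \]
The map $\Theta$ and the equations of 2.2 become (4) and (5) of the introduction.

\begin{proclaim}{4.4. Theorem}
Let $G$ be a connected reductive group. If $G$ is admissible, then
$A(G)=A(G)^G\otimes\Harm(G)$. Otherwise $A(G)$ is not a free $A(G)^G$-module.
\end{proclaim}

\begin{proof}
For semisimple $G$ the first assertion follows from 4.3 and 3.4. In general, let $D$ be the
connected centre of $G$. Then $G$ is the quotient of $D\times G'$ by a finite central subgroup
$F'$. The space $\cH$ of harmonic polynomials is the same for $G$ and $G'$. For $p\in\cH_\la$ we
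have
\[ p(\iota(dg))=d^{\,\sum m_i\varpi_i}\,p(\iota(g))\qquad(d\in D,\ g\in G'). \]
So the pullback $H'$ of $\Harm(G)$ to $D\times G'$ arises from $\Harm(G')$ by multiplying each
graded piece by an invariant unit. The semisimple case therefore gives
\[ A(D\times G')=A(D\times G')^G\otimes H'. \]
Translation by $F'$ preserves the first factor and is trivial on $H'$. Taking $F'$-invariants
proves the first assertion.

Suppose now that $A(G)$ is free over $A(G)^G$. Let $\mathfrak b\subset A(G)^G$ be the ideal
generated by the $\chi-1$, for all homomorphisms $\chi:G\to\C^*$. Then
$A(G')=A(G)/\mathfrak bA(G)$. By reductivity $A(G')^{G'}=A(G)^G/\mathfrak b$. Hence $A(G')$ is free
over $A(G')^{G'}$, and the latter ring is regular by 4.2. By the criterion of Steinberg and
Richardson (\cite{23}, \cite[Prop.~4.1]{20}; see \cite[\S3]{19}), the ring of class functions of a
semisimple group is regular only if the group is a direct product of simply connected simple groups
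and groups $SO_{2n+1}$. So $G$ is admissible.
\end{proof}

\section*{5. Harmonic functions and Coxeter elements}

\subsection*{5.1. Generalized minors}
In 5.1 and 5.2, $G$ is simply connected and semisimple, so the $\pi_i$ are its fundamental
representations. Let $v_i\in V_i$ be a highest weight vector, and let $\xi_i\in V_i^*$ be the
lowest weight vector with $\xi_i(v_i)=1$. The function $\Delta_i(g)=\xi_i(gv_i)$ is the $i$-th
principal minor. Its translates by representatives $\dot w$ of Weyl group elements are the
generalized minors of \cite{7}.

In the setting of 4.3 we have $\cB=G/B\times G/B^-$ and $e_i=v_i\otimes\xi_i$. Moreover
\[ \eta_i(x)=\xi_i(xv_i),\qquad (a,b)e_i=av_i\otimes b\xi_i,\qquad
\sigma_i(a,b)=\frac{\Delta_i(b^{-1}a)}{\dim V_i}. \tag{1}\]
For $J\subset\{1,\dots,\ell\}$ let $\Cox(J)$ be the set of products of the simple reflections
$s_i$, $i\in J$, each taken once, in any order.

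The geometry in the next lemma is known from the boundaries of Steinberg fibres in group
compactifications \cite{8,9,16} and from the nilpotent cone of the Vinberg monoid \cite{4,6}. We
include a direct proof of what we need.

\begin{proclaim}{5.2. Lemma}
The scheme $Z_J$ is reduced. The union of the diagonal $G$-orbits of the points $(\dot cB,B^-)$,
$c\in\Cox(J)$, is dense in $Z_J$.
\end{proclaim}

\begin{proof}
Let $N_J\subset G$ be the subscheme defined by $\Delta_i=0$, $i\in J$. By 5.1.1, $Z_J$ and $N_J$
have the same preimage in $G\times G$ under the smooth surjections $(a,b)\mapsto(aB,bB^-)$ and
$(a,b)\mapsto b^{-1}a$. The double coset $B^-\dot wB$ corresponds to the orbit of $(\dot wB,B^-)$.

Each $\Delta_i$ is an eigenfunction of $B^-\times B$. Also $\Delta_i(\dot w)\ne0$ if and only if
$w\omega_i=\omega_i$, that is, if and only if $s_i$ does not occur in a reduced word for $w$. So
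$N_J$ is, as a set, the union of the $B^-\dot wB$ for which a reduced word of $w$ contains every
$s_i$, $i\in J$. Such a word has a subword representing some $c\in\Cox(J)$. Then $c\le w$ in the
Bruhat order, and $B^-\dot wB$ lies in the closure of $B^-\dot cB$. This proves the density.

Let $\varphi_i:SL_2\to G$ be the homomorphism of the $i$-th simple root. For $c\in\Cox(J)$ consider
the following product, as in Steinberg's cross-section \cite{22}, with the factors ordered as in
$c$:
\[ g(t)=\prod_{i\in J}\varphi_i\begin{pmatrix}t_i&-1\\1&0\end{pmatrix}. \]
Then $g(0)$ represents $c$. For $j\neq i$ the image of $\varphi_j$ fixes both $v_i$ and $\xi_i$.
Hence $\Delta_i(g(t))=t_i$ for $i\in J$. So the $d\Delta_i$, $i\in J$, are independent at $g(0)$,
and therefore on all of $B^-\dot cB$. Thus $Z_J$ is smooth on a dense subset. By 3.2 it is a local
complete intersection, so it has no embedded components. Hence it is reduced.
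\end{proof}

\begin{proclaim}{5.3. Theorem}
Let $G$ be connected and reductive with $G'$ simply connected, and let $m\in\N^\ell$. The part of
$\Harm(G)$ of multidegree $m$ is spanned by the functions
\[ g\mapsto\prod_i\Delta_i(x^{-1}gx\,\dot c)^{m_i},\qquad x\in G,\quad c\in\Cox(\{1,\dots,\ell\}). \tag{1}\]
\end{proclaim}

\begin{proof}
We find a spanning set of $\cH_\la$, where $\la=\sum m_i\mu_i$. This space depends only on $G'$, so
we may take $G$ semisimple. Let $J=J(\la)$. For $y\in E$ define $p_y\in S_\la$ by
\[ p_y(u)=\prod_i\tr(u_iy_i)^{m_i}. \]
Let $y(a,b)\in E$ have the components $av_i\otimes b\xi_i$. Then
\[ p_{y(a,b)}(u)=\prod_i\xi_i(b^{-1}u_i\,av_i)^{m_i}. \tag{2}\]
This is an $L$-translate of $\eta^m$, so it solves 2.2.2. It solves 2.2.1 as soon as
$\tr y(a,b)_i=\Delta_i(b^{-1}a)$ vanishes for all $i\in J$. Hence $p_y\in\cH_\la$ for all $y$ in
\[ \mathcal N=\{y(x\dot c,x):x\in G,\ c\in\Cox(J)\}, \]
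and likewise for $c\in\Cox(\{1,\dots,\ell\})$.

The trace form identifies $E$ with $E^*$, and so $S_\la$ with $S_\la^*$. Under this identification
$p_y$ is a fixed nonzero multiple of evaluation at $y$. So the span of the $p_y$, $y\in\mathcal N$,
has the same dimension as the space of restrictions $S_\la|\mathcal N$. Now
$p(y(a,b))=\bar p(a,b)$ by 3.1.1. Therefore, by 5.2, a polynomial $p\in S_\la$ vanishes on
$\mathcal N$ if and only if $\bar p$ has image zero in $H^0(Z_J,\cL_\la)$. By 3.3,
\[ \dim S_\la|\mathcal N=\dim H^0(Z_J,\cL_\la)=\dim\cH_\la. \]
Thus the $p_y$, $y\in\mathcal N$, span $\cH_\la$.

Multiplying $c\in\Cox(J)$ on the right by the remaining simple reflections changes $p_y$ only by a
nonzero scalar, since those reflections stabilize $\C v_i$ for $i\in J$. Finally, by (2), the
pullback of $p_{y(x\dot c,x)}$ is the function (1).
\end{proof}

\section*{6. The Cayley mappings which separate the variables}

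In this section $G$ is semisimple, with maximal torus $T$ and $\ft=\operatorname{Lie}T$, and
$\Phi:G\to\g$ is an equivariant morphism. Since $T$ fixes $\Phi(T)$ pointwise, $\Phi(T)\subset\ft$.
We identify the tangent spaces of $G$ with $\g$ by left translation.

\begin{proclaim}{6.1. Lemma}
For each root $\al$ there is $\psi_\al\in A(T)$ such that, for $t\in T$, the differential
$d\Phi(t)$ acts on the root line $\g_\al$ by the scalar $\psi_\al(t)$. It satisfies
\[ \al(\Phi(t))=(1-t^{-\al})\,\psi_\al(t). \tag{1}\]
If $A(G)^G$ and $\Phi^*A(\g)$ generate the algebra $A(G)$, then $\psi_\al$ has no zero.
\end{proclaim}

\begin{proof}
The map $d\Phi(t)$ commutes with $T$, so it preserves $\g_\al$. Let $Y\in\g_\al$ and differentiate
\[ \Phi\bigl(\exp(sY)\,t\exp(-sY)\bigr)=\Ad(\exp sY)\,\Phi(t) \]
at $s=0$. This gives $(t^{-\al}-1)\psi_\al(t)Y=-\al(\Phi(t))Y$, which is (1).

The differential at $t$ of a class function is $T$-invariant, so it vanishes on $\g_\al$. If
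$\psi_\al(t)=0$, the same is true for all functions in $\Phi^*A(\g)$. These functions then cannot
generate $A(G)$ together with the class functions.
\end{proof}

\begin{proclaim}{6.2. Proposition}
If $\g$ has a simple ideal not of type $A$, there is a noncentral conjugacy class on which all
equivariant morphisms $G\to\g$ vanish. Consequently, even the components of all these morphisms
together do not generate $A(G)$ as an algebra over $A(G)^G$.
\end{proclaim}

\begin{proof}
In the highest root $\tilde\al$ of that ideal some simple root $\al$ has a coefficient $n\ge2$.
Choose $t\in T$ with $t^\al=e^{2\pi i/n}$ and $t^\beta=1$ for all other simple roots $\beta$ of
$G$. Then $t$ is not central, and $t^{\tilde\al}=1$. The roots $\tilde\al$ and $\beta$ span
$\ft^*$, so 6.1.1 gives $\Phi(t)=0$ for every $\Phi$. Thus all the functions in question are
constant on the class of $t$, which has more than one point.
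\end{proof}

\begin{proclaim}{6.3. Theorem}
For semisimple $G$ and an equivariant morphism $\Phi:G\to\g$ the following are equivalent:
\begin{itemize}
\item[(1)] $A(G)=A(G)^G\otimes\Phi^*\Harm(\g)$;
\item[(2)] $A(G)^G$ and $\Phi^*A(\g)$ generate the algebra $A(G)$;
\item[(3)] $G=\prod_jSL_{n_j}$, and there are $c_j\in\C^*$ and $\varepsilon_j=\pm1$ such that the
$j$-th component of $\Phi(g)$ is
$c_j\bigl(g_j^{\varepsilon_j}-\frac1{n_j}\tr(g_j^{\varepsilon_j})\,1\bigr)$.
\end{itemize}
\end{proclaim}

\begin{proof}
Clearly (1) implies (2). Assume (2). By 6.2 the simply connected cover of $G$ is a product
$\tilde G=\prod SL_{n_j}$. Pull $\Phi$ back to $\tilde G$. By 6.1 each $\psi_\al$ is a unit, hence a
nonzero multiple of a character.

Fix a factor $SL_n$, and let $t_1,\dots,t_n$ be its diagonal entries. Let $\al_{ab}$ be the root
with $t^{\al_{ab}}=t_a/t_b$. By 6.1.1,
\[ \al_{12}(\Phi(t))=c\,t^\nu\,(t_1-t_2) \]
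for some $c\ne0$ and some weight $\nu$ of $\tilde G$. Both $\al_{12}\circ\Phi$ and $t_1-t_2$ change
sign under the reflection in $\al_{12}$. Both are invariant under the reflections in the roots
orthogonal to $\al_{12}$, including all roots of the other factors. So $\nu$ is fixed by all these
reflections. This means that $t^\nu=(t_1t_2)^k$ for an integer $k$; if $n=2$ we take $k=0$.
Applying the Weyl group, we get
\[ \al_{ab}(\Phi(t))=c\,(t_at_b)^k(t_a-t_b)\qquad(a\ne b). \tag{4}\]

Let $n\ge3$. Since $\al_{12}+\al_{23}+\al_{31}=0$, equation (4) shows that
\[ \sum_{w\in S_3}\operatorname{sgn}(w)\;t_{w(1)}^{k+1}\,t_{w(2)}^{k}=0 \]
on the torus. If $k+1$, $k$, $0$ are distinct, the six monomials are distinct and have the same
total degree. They are then distinct characters of the torus of $SL_n$, which is impossible. So
$k=0$ or $k=-1$. Accordingly the right side of (4) is $c(t_a-t_b)$ or $-c(t_a^{-1}-t_b^{-1})$.

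Thus the formula in (3) holds on the torus. It holds on $\tilde G$ by equivariance and the density
of the semisimple elements. A map given by this formula is not invariant under translation by any
nontrivial central element. Hence $G=\tilde G$, and (3) follows.

Assume (3). Statement (1) is compatible with direct products, with inversion, and with scaling. So
it suffices to treat $G=SL_n$ and $\Phi(g)=g-\tau(g)1$, where $\tau=\frac1n\tr$. This case is
\cite[6.2]{13}, and the argument is short. We have $A(G)=A(\g)[\tau]/(\det(Y+\tau1)-1)$, where $Y$
is the variable in $\g$. The relation is monic of degree $n$ in $\tau$ and has invariant
coefficients. So $1,\tau,\dots,\tau^{n-1}$ is a basis of $A(G)$ over $A(\g)$, and also of $A(G)^G$
over $A(\g)^G$. Now (1) follows from Kostant's decomposition of $A(\g)$.
\end{proof}

\begin{proclaim}{6.4. Corollary}
Let $\pi$ be a locally faithful representation of a semisimple group $G$. Then
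$A(G)=A(G)^G\otimes\Harm_\pi(G)$ if and only if $G=\prod_jSL_{n_j}$ and $\pi$ is a direct sum of
trivial representations and, for each $j$, of copies either of the standard representation of the
$j$-th factor or of its dual.
\end{proclaim}

\begin{proof}
Let $\chi_\pi$ be the character of $\pi$. By the definition of $\Phi_\pi$,
\[ d\chi_\pi(g)(Y)=\tr\bigl(\pi(g)\pi'(Y)\bigr)=\tr\bigl(\pi'(\Phi_\pi(g))\,\pi'(Y)\bigr). \]
Let $G=\prod SL_{n_j}$. The simple ideals are mutually orthogonal for the trace form of $\pi'$, and
on each of them this form is a nonzero multiple of the standard one. So 6.3.3 holds for $\Phi_\pi$
if and only if $\chi_\pi=b_0+\sum_jb_j\tr(g_j^{\varepsilon_j})$ with constants $b_j$ which are
nonzero for $j\ne0$. The linear independence of the irreducible characters finishes the proof.
\end{proof}

\section*{7. Examples}

\subsection*{7.1. The groups $SL_2$ and $SO_3$}
For $SL_2$ the map $\Theta$ is the Cayley map of the standard representation. The equations say
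that $p$ depends only on the traceless part and is killed by $\det(\p)$. Hence $\Harm(SL_2)$
consists of the pullbacks of the ordinary harmonic polynomials in three variables.

Let $F_d$ be the irreducible $SL_2$-module of dimension $d$. For $SO_3$ and $m\ge1$, formula 3.3.2
shows that the harmonic functions of degree $m$ form the module
\[ \End(F_{2m+1})-\End(F_{2m-1})=F_{4m+1}\oplus F_{4m-1}. \]
The conjugates of the Coxeter minor, which is the function $g_{12}^{2m}$ on $SL_2$, span only
$F_{4m+1}$. So simple connectedness is needed in 5.3, although it is not needed in 4.4.

\subsection*{7.2. The group $SL_3$}
The two Coxeter elements $s_1s_2$ and $s_2s_1$ give, up to sign, the functions
\[ g_{12}^m\,(g^{-1})_{13}^n\qquad\text{and}\qquad g_{13}^m\,(g^{-1})_{23}^n. \]
By 3.3.2 their conjugates span a space of dimension $64-9-9+1=47$ when $m=n=1$.

For the standard representation $\pi$, the space $\Harm_\pi(SL_3)$ contains the $(1,3)$ entry of
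$\Phi_\pi(g)^2$. By the Cayley--Hamilton theorem this entry equals
\[ (g^{-1})_{13}+\tfrac13\tr(g)\,g_{13}. \]
Both $(g^{-1})_{13}$ and $g_{13}$ lie in $\Harm(SL_3)$, so by 4.4 this function does not. The two
harmonic spaces are therefore different.

\subsection*{7.3. Other homogeneous spaces}
For $n\ge2$, the quadric $x_0^2+\dots+x_n^2=1$ is $\operatorname{Spin}_{n+1}/\operatorname{Spin}_n$.
Here $\phi_1=x_0$, and 2.2.2 is Laplace's equation. The harmonic functions are the restrictions of
the harmonic polynomials in $x_1,\dots,x_n$.

The variety $SL_3/SO_3$ consists of the symmetric matrices $x$ of determinant one. Here
$\mu_i=2\omega_i$. The invariants are generated by $\tr x$ and $\tr x^{-1}$, and $\Theta(x)$ is the
pair of traceless parts of $x$ and $x^{-1}$.

By Kr\"amer \cite{14}, every irreducible $SL_{2n+1}$-module contains exactly one line of
$Sp_{2n}$-fixed vectors. So the non-symmetric pair $(SL_{2n+1},Sp_{2n})$ is excellent, with
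$\mu_i=\omega_i$, and 3.4 applies to it.

\end{document}
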